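\documentclass[12pt,a4paper]{article}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Ra}{\mathcal R}

\begin{document}
\title{A dual description of optimal stopping regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a duality theorem for the stopping region of a strong Markov process driven by a L\'evy noise, in a state space of any dimension. It certifies that a state is a stopping point by the sign of one expected infimum, taken along the time-reversed flow. The proof rests on an inequality of Wald type, valid for all stopping times and all functionals of the noise. The Wiener-Hopf solution of one-sided L\'evy problems is the simplest case. It extends as an exact formula to order-preserving flows on the line, and as a bound to every dimension. For multidimensional L\'evy processes we show that the bound is correct to second order for small noise and, in the presence of a non-degenerate Gaussian part, determine when it is exact. Four examples are worked out.
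\end{abstract}

\section{Introduction}

Let $X^x=(X^x_t)_{t\geq0}$ be a strong Markov process with values in a Polish space $E$ and initial state $x$. We suppose that it is driven by a L\'evy process $L$, called the noise, as the strong solution of a stochastic differential equation is driven by a Brownian motion. Write $\M$ for the stopping times of $L$ and $\M_+$ for those which are a.s.\ positive. Let $T$ be an exponential time with rate $\beta>0$, independent of $L$.

Given a reward $G$, the optimal stopping problem is
\begin{equation}\label{OSP}\tag{*}
V(x):=\sup_{\tau\in\M}\E\Big(\e^{-\beta\tau}G(X^x_\tau)\Big),
\end{equation}
where the payoff is $0$ on $\{\tau=\infty\}$. The object to be found is the stopping region $S:=\{V=G\}$. By Blumenthal's zero-one law a stopping time either vanishes a.s.\ or belongs to $\M_+$. Hence $S=\{\hat f\geq0\}$, where
\begin{equation}\label{fhat}
\hat f(x):=\inf_{\tau\in\M_+}
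\frac{G(x)-\E\big(\e^{-\beta\tau}G(X^x_\tau)\big)}{1-\E(\e^{-\beta\tau})}.
\end{equation}
This function is a Gittins index. By the work of Bank and El Karoui \cite{BE}, El Karoui and F\"ollmer \cite{EF} and F\"ollmer and Knispel \cite{FK}, under regularity conditions it also represents the value as an expected supremum,
\begin{equation}\label{sup}
V(x)=\E\Big(\sup_{0\leq t\leq T}\hat f(X^x_t)^+\Big).
\end{equation}
However, (\ref{fhat}) is itself a stopping problem, so the question is how to get hold of $\hat f$.

For a real L\'evy process the answer comes from the Wiener-Hopf factorization. If $X^x=x+L$ and $G(x)=\E f(X^x_T)$ with $f$ non-decreasing, then
\begin{equation}\label{WH}
\hat f(x)=\E f(x+I_T),\qquad I_T:=\inf_{0\leq t\leq T}L_t .
\end{equation}
This is the ``bad news principle'' of Boyarchenko and Levendorskii \cite{BL}; see also Deligiannidis, Le and Utev \cite{DLU}. It contains the solutions of Darling, Liggett and Taylor \cite{DLT}, in their continuous time form, and of Mordecki \cite{M}. Further rewards are treated by Novikov and Shiryaev \cite{NS}, Surya \cite{Su} and Lin and Yao \cite{LY}.

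Christensen, Salminen and Ta \cite{CST}, whose paper is our starting point, set out to carry this method over to general Markov processes. They proved verification theorems based on (\ref{sup}) for Hunt processes on the line. They also computed $\hat f$ for L\'evy processes and diffusions, by conditioning on the maximum. Later, Christensen and Irle \cite{CI19} described thresholds through ladder variables, and Crocce and Mordecki \cite{CM} studied processes with positive jumps. All these computations use the order of the line.

In several dimensions there are integral equations for the unknown set $S$, see \cite{CS,CCMS}. There is also a recent algorithm of Egami and Koike \cite{EK}, which builds subsets of $S$ from successive exit problems. The general tests for $x\in S$ that we know of ask for an inequality at every state or along almost every path. One either exhibits an excessive majorant touching $G$ at $x$, or uses the martingale duality of Rogers \cite{R} and Haugh and Kogan \cite{HK}. The latter bounds $V(x)$ by $\E\sup_t(\e^{-\beta t}G(X^x_t)-N_t)$ for any martingale $N$ with $N_0=0$. This bound reaches $G(x)$ only if the supremum is a.s.\ attained at $t=0$. A nearly optimal martingale therefore says much about $V$, but does not show that $x\in S$.

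Our main result is a duality for the stopping region itself. Let $X^x_{s,t}$ be the position at time $t$ of the process started from $x$ at time $s$, and put $Uh(x):=\E h(X^x_T)$. We prove that
\begin{equation}\label{dual}
\hat f(x)=\sup\Big\{\E\Big(\inf_{0\leq s\leq T}h(X^x_{s,T})\Big)\,:\ Uh\geq G,\ Uh(x)=G(x)\Big\}.
\end{equation}
Thus every touching majorant $Uh$, excessive or not, gives a lower bound for $\hat f(x)$. If this one expectation is non-negative, then $x\in S$. Note that the infimum runs over the \emph{starting} time. The formula is derived from an inequality for arbitrary functionals of the noise (Theorem \ref{thm:main}), which needs no order, no regularity and no Markov property.

When $G=Uf$, the choice $h=f$ needs no knowledge of the solution. For order-preserving flows on the line and non-decreasing $f$ it is optimal, which gives $\hat f$ for these processes whatever their jumps. For a L\'evy process in $\R^d$, with no monotonicity assumed of $f$, it gives
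\begin{equation}\label{badnews}
\hat f(x)\geq\E\Big(\inf_{0\leq t\leq T}f(x+L_t)\Big).
\end{equation}
So one half of (\ref{WH}) is true in every dimension. We complement (\ref{badnews}) by an upper bound and show that the two agree to second order for small noise. We do not obtain closed form solutions of genuinely multidimensional problems. Indeed, we prove that for a non-degenerate Gaussian part equality throughout (\ref{badnews}) characterizes the one-dimensional case.

Section 2.1 contains the basic inequality and the proof of (\ref{dual}). Formulas and bounds for $\hat f$ follow in Section 2.2, and Section 2.3 settles the case of equality in (\ref{badnews}). Section 3 treats Ornstein-Uhlenbeck processes with jumps, a basket put, the disorder problem and fractional Brownian motion.

\section{Main results}
\subsection{Verification theorems}

Let $\Omega$ be the space of c\`adl\`ag paths $\omega:[0,\infty)\to\R^m$ with $\omega(0)=0$, or a Borel subset of it which is invariant under the shifts
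\[
\theta_s\omega:=\omega(s+\cdot)-\omega(s).
\]
Under $\Pro$ the coordinate process $L$ is a L\'evy process, and $(\F_t)$ is its augmented filtration. In this subsection we use only the strong Markov property of $L$: for $\tau\in\M$, on $\{\tau<\infty\}$, the path $\theta_\tau\omega$ is independent of $\F_\tau$ and has law $\Pro$.

A stopping time $\tau\in\M_+$ can be applied repeatedly. Put
\begin{equation}\label{restart}
\tau_0:=0,\qquad \tau_{n+1}:=\tau_n+\tau\circ\theta_{\tau_n},\qquad
\sigma_t:=\max\{\tau_n:\tau_n\leq t\},
\end{equation}
with $\tau_{n+1}=\infty$ if $\tau_n=\infty$. The $\tau_n$ are stopping times. Since each $\theta_{\tau_n}\omega$ has law $\Pro$, changing $\tau$ on a null set changes them only on a null set.

\begin{lemma}\label{lem:restart}
Let $\tau\in\M_+$. Then $\tau_n\to\infty$ a.s., and the law of $(T-\sigma_T,\theta_{\sigma_T}\omega)$ is the conditional law of $(T,\omega)$ given $T<\tau$.
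\end{lemma}

\begin{proof}
Let $q:=\E(\e^{-\beta\tau})<1$, so that $\Pro(T<\tau)=1-q$. By the strong Markov property $\E(\e^{-\beta\tau_n})=q^n$, whence $\tau_n\to\infty$. For a non-negative Borel function $(t,\omega)\mapsto Y_t(\omega)$ put $\Psi:=\int_0^\tau\beta\e^{-\beta t}Y_t\,dt$. Then
\begin{align*}
\E\big(Y_{T-\sigma_T}\circ\theta_{\sigma_T}\big)
&=\sum_{n\geq0}\E\int_{\tau_n}^{\tau_{n+1}}\beta\e^{-\beta t}\,Y_{t-\tau_n}\circ\theta_{\tau_n}\,dt\\
&=\sum_{n\geq0}\E\big(\e^{-\beta\tau_n}\,\Psi\circ\theta_{\tau_n}\big)
=\frac{\E\Psi}{1-q}=\E(Y_T\,|\,T<\tau).\qedhere
\end{align*}
\end{proof}

For a Borel function $Y:[0,\infty)\times\Omega\to\R$ define
\[
\underline Y_{\,t}:=\inf_{0\leq s\leq t}Y_{t-s}\circ\theta_s .
\]
The sets $\{\underline Y<c\}$ are projections of Borel sets, so $\underline Y$ is universally measurable. All our lower bounds come from the next inequality.

\begin{thm}\label{thm:main}
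If the negative part of $\underline Y_{\,T}$ is integrable, then for every $\tau\in\M_+$
\begin{equation}\label{main}
\E(Y_T\,|\,T<\tau)\geq\E\,\underline Y_{\,T}.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:restart} the left side is the mean of $Y_{T-\sigma_T}\circ\theta_{\sigma_T}$. This variable is one of the terms in the infimum defining $\underline Y_{\,T}$.
\end{proof}

\begin{example}
Let $Y\geq0$. Applying (\ref{main}) to $-(Y\wedge n)$ and letting $\beta\to0$ and $n\to\infty$, we obtain for every stopping time the Wald-type inequality
\[
\E\int_0^\tau Y_t\,dt\leq\E(\tau)\,\sup_{t\geq0}\E\Big(\sup_{0\leq s\leq t}Y_{t-s}\circ\theta_s\Big).
\]
\end{example}

\begin{remark}
The renewal argument in Lemma \ref{lem:restart} is classical. It underlies the probabilistic proofs of the Wiener-Hopf factorization, see Greenwood and Shaked \cite{GS}, and the restart formulation of the Gittins index by Katehakis and Veinott \cite{KV}. Comparing a procedure with all its shifts is a device of Lorden \cite{Lo}, and varying the starting time goes back to Loynes \cite{Loy}. We have not found (\ref{main}) in the literature.
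\end{remark}

We turn to problem (\ref{OSP}). Assume that $X^x_t(\omega)$ is Borel in $(t,x,\omega)$, adapted, c\`adl\`ag in $t$ and continuous in $x$, with $X^x_0=x$. Put $X^x_{s,t}:=X^x_{t-s}\circ\theta_s$, and assume the flow property
\begin{equation}\label{flow}
X^x_{r,t}=X^y_{s,t}\quad\text{with } y=X^x_{r,s},\qquad r\leq s\leq t .
\end{equation}
L\'evy processes and the linear equations of Section 3 are of this form. For flows generated by stochastic differential equations, see Arnold \cite{A}.

Let $\mathcal H$ be the class of Borel functions $h:E\to\R$ for which $U|h|$ is finite everywhere. For $h\in\mathcal H$ the strong Markov property gives
\begin{equation}\label{dynkin}
Uh(x)-\E\big(\e^{-\beta\tau}Uh(X^x_\tau)\big)=\E\big(h(X^x_T);T<\tau\big).
\end{equation}
In particular,
\begin{equation}\label{index}
\hat f(x)=\inf_{\tau\in\M_+}\E\big(f(X^x_T)\,|\,T<\tau\big)\qquad\text{if } G=Uf .
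\end{equation}
The role of the Wiener-Hopf factor will be played by the non-linear operator
\[
Qh(x):=\E\Big(\inf_{0\leq s\leq T}h(X^x_{s,T})\Big)\in[-\infty,h(x)].
\]

\begin{thm}\label{thm:ver}
(Verification). Let $G$ be a Borel function, $x\in E$ and $h\in\mathcal H$. Assume that $Uh\geq G$ on $E$ and $Uh(x)=G(x)$. Then $\hat f(x)\geq Qh(x)$. In particular, $x\in S$ if $Qh(x)\geq0$.
\end{thm}

\begin{proof}
The expectations in (\ref{OSP}) exist in $[-\infty,\infty)$ because $G\leq U|h|$. We may assume that $Qh(x)>-\infty$. For $\tau\in\M_+$, identity (\ref{dynkin}) and Theorem \ref{thm:main} with $Y_t=h(X^x_t)$ give
\[
G(x)-\E\big(\e^{-\beta\tau}G(X^x_\tau)\big)\geq\E\big(h(X^x_T);T<\tau\big)\geq\Pro(T<\tau)\,Qh(x).\qedhere
\]
\end{proof}

For the converse we need some regularity. Call $f:E\to\R$ \emph{admissible} if it is continuous and
\[
\E\Big(\sup_{x\in C}\,\sup_{0\leq t\leq T}|f(X^x_t)|\Big)<\infty\quad\text{for all compact } C\subseteq E .
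\]
We consider rewards of the form
\begin{equation}\label{A}
G=\max(Uf_1,\dots,Uf_n)\quad\text{with } f_1,\dots,f_n\text{ admissible}.
\end{equation}
The maximum allows for the kinks of options on baskets and on the best of several assets. For $k\in\R$ let
\[
V_k(y):=\sup_{\tau\in\M}\E\Big(\e^{-\beta\tau}G(X^y_\tau)+k(1-\e^{-\beta\tau})\Big).
\]
Then $V_0=V$ and $V_k\geq G\vee k$. Moreover, by (\ref{fhat}),
\begin{equation}\label{level}
V_k(y)=G(y)\iff\hat f(y)\geq k .
\end{equation}
We write $P_tg(y):=\E g(X^y_t)$.

\begin{lemma}\label{lem:Vk}
Assume (\ref{A}) and put $\bar f:=k\vee f_1\vee\dots\vee f_n$. Then $G$ and $V_k$ are continuous, $V_k\leq U\bar f$, and for $t>0$
\begin{equation}\label{two}
k\,\Pro(T<t)\leq V_k(y)-\e^{-\beta t}P_tV_k(y)\leq\E\big(\bar f(X^y_T);T<t\big).
\end{equation}
\end{lemma}

\begin{proof}
By the strong Markov property, the payoff of $\tau$ in the definition of $V_k(y)$ is the maximum of
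\begin{equation}\label{payoff}
\E\Big(k\,1_{\{T<\tau\}}+f_\iota(X^y_T)\,1_{\{T\geq\tau\}}\Big)
\end{equation}
over the $\F_\tau$-measurable indices $\iota\in\{1,\dots,n\}$. Hence $V_k\leq U\bar f$. The payoffs at $y$ and $z$ differ by at most $\sum_i\E|f_i(X^y_T)-f_i(X^z_T)|$, which tends to $0$ as $z\to y$. They are therefore equicontinuous in the initial state, and $G$ and $V_k$ are continuous.

Given $\varepsilon>0$, equicontinuity yields a countable Borel partition of $E$ such that a single stopping time is $\varepsilon$-optimal on each cell. Wait until time $t$ and then use the rule of the cell containing $X^y_t$. This proves the first inequality in (\ref{two}).

For the second, the contribution of $\{T<t\}$ to (\ref{payoff}) is at most the right side of (\ref{two}). Condition the contribution of $\{T\geq t\}$ on $\F_t$. On $\{\tau<t\}$ it equals $\e^{-\beta t}Uf_\iota(X^y_t)\leq\e^{-\beta t}V_k(X^y_t)$. On $\{\tau\geq t\}$ it is also at most $\e^{-\beta t}V_k(X^y_t)$, because, given $\F_t$, $\tau-t$ is a stopping time of the shifted noise.
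\end{proof}

\begin{thm}\label{thm:dual}
(Duality). Assume (\ref{A}). Then for every $x\in E$
\[
\hat f(x)=\sup\big\{Qh(x):\ h\in\mathcal H,\ Uh\geq G,\ Uh(x)=G(x)\big\},
\]
where $\sup\emptyset=-\infty$. The supremum is attained if $\hat f(x)>-\infty$. Consequently, $x\in S$ if and only if $Qh(x)\geq0$ for some such $h$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ver} we only have to construct a maximizer when $k:=\hat f(x)>-\infty$. For $0<t\leq1$ let
\[
h_t:=\frac{V_k-\e^{-\beta t}P_tV_k}{1-\e^{-\beta t}},\qquad
F(y):=\E\Big(\sup_{0\leq s\leq1}\bar f(X^y_s)\Big).
\]
By (\ref{two}), $k\leq h_t\leq F$. The density of $T+1$ is at most $\e^\beta$ times that of $T$, so
\[
U(F-k)(y)\leq\e^\beta\,\E\Big(\sup_{0\leq s\leq T}\big(\bar f(X^y_s)-k\big)\Big)<\infty .
\]
Thus $F\in\mathcal H$. From $k\leq V_k\leq U\bar f$ it follows that $\e^{-\beta s}P_sV_k\to0$ as $s\to\infty$. The integral defining $Uh_t$ therefore telescopes, and
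\[
Uh_t=\frac1{1-\e^{-\beta t}}\int_0^t\beta\e^{-\beta s}P_sV_k\,ds .
\]
By (\ref{two}), $P_sV_k\to V_k$ as $s\to0$. Hence $Uh_t\to V_k$ pointwise as $t\to0$.

Let $\mu$ be the law of $X^x_T$. The sequence $(h_{1/i})$ is uniformly integrable, and so weakly relatively compact in $L^1(\mu)$. By Mazur's lemma there are finite convex combinations $g_j$ of $\{h_{1/i}:i\geq j\}$ which converge $\mu$-a.e. Define $h:=\limsup_j g_j$ on all of $E$. Then $k\leq h\leq F$, so $h\in\mathcal H$ and $Qh(x)\geq k$. Fatou's lemma gives
\[
Uh\geq\lim_jUg_j=V_k\geq G\quad\text{on } E .
\]
At $x$, dominated convergence and (\ref{level}) give $Uh(x)=V_k(x)=G(x)$.
\end{proof}

\begin{remark}
The constraints on $h$ can be met by construction. Take $w\geq0$ with $w(x)=0$ such that $G+w$ lies in the domain of the generator $A$, and put $h=(1-A/\beta)(G+w)$. Classical verification requires $h\geq0$ everywhere, and for $x\in S$ the maximizer found above has this property. The point of Theorem \ref{thm:ver} is that $h$ may violate it. Proposition \ref{prop:L2} says by how much. Theorem \ref{thm:ver} does not use the continuity of the flow, and time may be one of the coordinates of $X$.
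\end{remark}

To pass from $\hat f$ to the value function we need (\ref{sup}) in our setting. The result and the argument are those of \cite{BE,EF,FK}.

\begin{proposition}\label{prop:sup}
Assume (\ref{A}). Then $\hat f$ is upper semicontinuous, the first entrance time into $S$ is optimal, and (\ref{sup}) holds. If $\hat f(x)>-\infty$, then also $G(x)=\E\big(\sup_{t\leq T}\hat f(X^x_t)\big)$.
\end{proposition}

\begin{proof}
The set $\{\hat f\geq k\}$ is closed by (\ref{level}) and Lemma \ref{lem:Vk}. Let $\tau^k$ be the first entrance time of $X^x$ into it.

We use the following standard theorem, see \cite[Chapter II]{E}. If a right continuous gain process on $[0,\infty]$ is of class (D) and upper semicontinuous in expectation along increasing sequences of stopping times, then the first time at which it meets its Snell envelope is optimal. The gain process defining $V_k(x)$ is the maximum of $n$ processes, each of which is a uniformly integrable martingale plus a continuous process of integrable variation. By martingale convergence and Jensen's inequality it has the required properties. By Lemma \ref{lem:Vk} and the pasting argument in its proof, its Snell envelope is $\e^{-\beta t}V_k(X^x_t)+k(1-\e^{-\beta t})$. So $\tau^k$ is optimal for $V_k(x)$.

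It follows that $\Pro(T<\tau^k)$ is a subgradient of the convex function $k\mapsto V_k(x)$. Also $0\leq V_k-k\leq U(\bar f-k)\to0$ as $k\to\infty$. With $\Gamma:=\sup_{t\leq T}\hat f(X^x_t)$ we have $\Pro(\Gamma>j)\leq\Pro(\tau^j\leq T)\leq\Pro(\Gamma\geq j)$. Therefore
\[
V_k(x)=k+\int_k^\infty\Pro(\tau^j\leq T)\,dj=\E(\Gamma\vee k).
\]
Now take $k=0$ and $k=\hat f(x)$.
\end{proof}

\subsection{Computing $\hat f$}

If $G=Uf$, the reward is its own majorant, and Theorem \ref{thm:ver} gives
\begin{equation}\label{lower}
\hat f\geq Qf .
\end{equation}
By Lemma \ref{lem:restart}, equality holds at $x$ when $\tau$ can be chosen so that $\sigma_T$ nearly minimizes $s\mapsto f(X^x_{s,T})$. This happens when the flow preserves order. For a real-valued flow put
\[
J^x:=\inf_{0\leq s\leq T}X^x_{s,T}.
\]

\begin{thm}\label{thm:mon}
(One-sided case). Let $E\subseteq\R$ be a closed interval, and assume that $x\mapsto X^x_t$ is non-decreasing. Let $G=Uf$ with $f$ admissible and non-decreasing. Then
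\[
\hat f(x)=Qf(x)=\E f(J^x),
\]
where $f(-\infty):=\inf f$. The first entrance time into the interval $S=\{x:\E f(J^x)\geq0\}$ is optimal, and $V$ is given by (\ref{sup}).
\end{thm}

\begin{proof}
Fix $y\in E$ with $y>x$; if $x$ is the right endpoint of $E$, take $y=x$. Let $\tau:=\inf\{t:X^x_t>y\}\in\M_+$, and consider the restarted process $\tilde X_t:=X^x_{\sigma_t,t}$. It never exceeds $y$. We claim that
\begin{equation}\label{compare}
\tilde X_t\leq X^y_{s,t}\qquad\text{for all } s\leq t .
\end{equation}
Fix $s$. The inequality holds at $t=s$. By (\ref{flow}) and monotonicity it persists until the next restart $\tau_{n+1}$. At that time, by right continuity and monotonicity,
\[
\tilde X_{\tau_{n+1}}=x\leq y\leq X^x_{\tau_n,\tau_{n+1}}\leq X^y_{s,\tau_{n+1}} .
\]
Induction over the restarts proves (\ref{compare}).

By (\ref{index}), Lemma \ref{lem:restart} and (\ref{compare}),
\[
\hat f(x)\leq\E f(\tilde X_T)\leq\E f(J^y).
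\]
Interchanging two infima shows that $J^y\downarrow J^x$ as $y\downarrow x$. Since $f(J^y)\leq f(y)$, monotone convergence gives $\hat f(x)\leq\E f(J^x)=Qf(x)$. The reverse inequality is (\ref{lower}). The remaining assertions follow from Proposition \ref{prop:sup}.
\end{proof}

\begin{remark}
Suppose also that $x\mapsto J^x$ is finite and continuous, and let $M^x_T:=\sup_{t\leq T}X^x_t$. Theorem \ref{thm:mon} and Proposition \ref{prop:sup}, applied to all bounded, continuous, non-decreasing $f$, show that $X^x_T$ has the law of an independent copy of $J$ evaluated at $M^x_T$. Hence $z\mapsto\E f(J^z)$ expresses $Uf$ as the mean of a function of $M^x_T$ even when $f$ is not monotone. This is the representation sought in \cite[Section 2.2]{CST}.
\end{remark}

For the rest of Section 2 let $E=\R^d$ and $X^x=x+L$, where $L$ is an arbitrary L\'evy process in $\R^d$. Let $\Ra$ be the closure of $\{L_t:0\leq t\leq T\}$. For a unit vector $u$, let $\Ra_u$ be the set of points of $\Ra$ at which $z\mapsto u\cdot z$ is minimal.

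\begin{thm}\label{thm:levy}
(Multidimensional case). Let $G=Uf$ with $f$ admissible. Then for all $x$ and all unit vectors $u$
\begin{equation}\label{sandwich}
Qf(x)=\E\Big(\min_{z\in\Ra}f(x+z)\Big)\leq\hat f(x)\leq\E\Big(\max_{z\in\Ra_u}f(x+z)\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $\Ra'$ be the closure of $\{L_T-L_s:0\leq s\leq T\}$. By time reversal, see \cite[Lemma II.2]{B}, it has the law of $\Ra$. This gives the formula for $Qf$, and the first inequality is (\ref{lower}).

Now take $\tau:=\inf\{t:u\cdot L_t>\varepsilon\}$ in (\ref{restart}). Then $u\cdot L_{\tau_n}$ increases with $n$, and $u\cdot L_s\leq u\cdot L_{\tau_n}+\varepsilon$ for $\tau_n\leq s<\tau_{n+1}$. Hence $u\cdot L_s\leq u\cdot L_{\sigma_T}+\varepsilon$ for all $s\leq T$. In other words, the point $z_\varepsilon:=L_T-L_{\sigma_T}\in\Ra'$ satisfies
\begin{equation}\label{near}
u\cdot z_\varepsilon\leq\min_{z\in\Ra'}u\cdot z+\varepsilon .
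\end{equation}
So all its limit points as $\varepsilon\to0$ lie in $\Ra'_u$. By (\ref{index}) and Lemma \ref{lem:restart}, $\hat f(x)\leq\E f(x+z_\varepsilon)$. Fatou's lemma, justified by admissibility, completes the proof.
\end{proof}

If $u\cdot L$ is neither zero nor compound Poisson, then $\Ra_u$ is a.s.\ a single point, which we denote by $Z^u$. Indeed, the time $\varrho$ of the infimum of $u\cdot L$ on $[0,T]$ is then a.s.\ unique, see \cite[Chapter VI]{B}, so $\Ra_u\subseteq\{L_{\varrho-},L_\varrho\}$. The jumps of $L$ orthogonal to $u$ are independent of $u\cdot L$, so a.s.\ none of them occurs at $\varrho$.

The two bounds in (\ref{sandwich}) are close enough to detect the effect of the curvature of the level sets of $f$.

\begin{proposition}\label{prop:small}
Let $\E|L_1|^2<\infty$, and let $f\in C^2(\R^d)$ have bounded second derivatives. Let $\hat f_\varepsilon$ and $Q_\varepsilon f$ correspond to $f$ and the process $x+\varepsilon L$. Assume that $\nabla f(x)\neq0$ and that $\Ra_u=\{Z\}$ a.s.\ for $u=\nabla f(x)/|\nabla f(x)|$. Then, as $\varepsilon\to0$, both $\hat f_\varepsilon(x)$ and $Q_\varepsilon f(x)$ equal
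\[
f(x)+\varepsilon\,\nabla f(x)\cdot\E Z+\frac{\varepsilon^2}2\,\E\big(Z\cdot D^2f(x)Z\big)+o(\varepsilon^2).
\]
\end{proposition}

\begin{proof}
Put $q(z):=\frac12z\cdot D^2f(x)z$. Uniformly on the compact set $\Ra$,
\[
f(x+\varepsilon z)=f(x)+\varepsilon\nabla f(x)\cdot z+\varepsilon^2q(z)+o(\varepsilon^2).
\]
Hence any minimizers $y_\varepsilon\in\Ra$ of the left side converge to $Z$. Since $\nabla f(x)\cdot Z\leq\nabla f(x)\cdot y_\varepsilon$,
\[
0\leq f(x+\varepsilon Z)-f(x+\varepsilon y_\varepsilon)\leq\varepsilon^2\big(q(Z)-q(y_\varepsilon)\big)+o(\varepsilon^2)=o(\varepsilon^2).
\]
All remainders are bounded by a constant times $\varepsilon^2\sup_{t\leq T}|L_t|^2$. By dominated convergence, both sides of (\ref{sandwich}) have the stated expansion.
\end{proof}

For a standard Brownian motion, $-u\cdot Z$ is exponential with rate $\sqrt{2\beta}$. Given $u\cdot L$ and $T$, the orthogonal part of $Z$ is centred Gaussian with variance $\varrho$ in each direction, and $\E\varrho=1/(2\beta)$. Thus
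\[
\hat f_\varepsilon=f-\frac{\varepsilon}{\sqrt{2\beta}}\,|\nabla f|+\frac{\varepsilon^2}{4\beta}\big(\Delta f+u\cdot D^2f\,u\big)+o(\varepsilon^2).
\]

Better lower bounds come from better majorants. The next result shows that the classical condition on $h$ need only hold approximately, in mean square. Neither the constant nor the exponent depends on $d$.

\begin{proposition}\label{prop:L2}
Let $\|\cdot\|$ be a norm on $\R^d$ with $\E\|L_t\|\leq\ell\sqrt{\beta t}$ for $t\leq1/\beta$. Let $G$, $x$ and $h$ be as in Theorem \ref{thm:ver}, with $h$ Lipschitz for this norm with constant $\Lambda$. For $k\in\R$ let $\eta^2:=\E\big(((k-h(X^x_T))^+)^2\big)$. Then
\[
\hat f(x)\geq k-5\max\big(\eta,\sqrt{\eta\Lambda\ell}\,\big).
\]
\end{proposition}

\begin{proof}
We may assume that $\eta<\infty$. Put $g:=(k-h)^+$ and
\[
\Xi:=\Big(\beta\int_0^{T+1/\beta}g(X^x_s)^2\,ds\Big)^{1/2},
\]
so that $\E\,\Xi^2\leq\e\,\eta^2$. Let $\mathcal G_t:=\F_t\vee\sigma(T)$ and $0<\delta\leq1$. On $\{t\leq T\}$, the Lipschitz property and the Cauchy-Schwarz inequality give
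\[
g(X^x_t)\leq\E\Big(\frac\beta\delta\int_t^{t+\delta/\beta}g(X^x_s)\,ds\,\Big|\,\mathcal G_t\Big)+\Lambda\ell\sqrt\delta
\leq\frac{\E(\Xi\,|\,\mathcal G_t)}{\sqrt\delta}+\Lambda\ell\sqrt\delta .
\]
By time reversal and Doob's inequality,
\[
k-Qh(x)\leq\E\Big(\sup_{t\leq T}g(X^x_t)\Big)\leq\frac{2\sqrt\e\,\eta}{\sqrt\delta}+\Lambda\ell\sqrt\delta .
\]
Take $\delta=\min(1,\eta/(\Lambda\ell))$, or let $\delta\to0$ if $\eta=0$. Since $2\sqrt\e+1<5$, the claim follows from Theorem \ref{thm:ver}.
\end{proof}

\subsection{Connection to the Wiener-Hopf approach}

If $f(y)=g(u\cdot y)$ with $g$ non-decreasing, the two sides of (\ref{sandwich}) coincide, and we recover (\ref{WH}) for $u\cdot L$. For a non-degenerate process there are no other cases in which $h=f$ is optimal at every point.

\begin{thm}\label{thm:rigid}
Assume that the Gaussian covariance matrix of $L$ is invertible, and let $G=Uf$ with $f$ admissible. Then $\hat f=Qf$ on $\R^d$ if and only if $f(y)=g(u\cdot y)$ for a unit vector $u$ and a non-decreasing function $g$.
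\end{thm}

\begin{proof}
Only the necessity remains to be shown. We use the fact that, on a bounded time interval, $L$ stays arbitrarily close to any given continuous path from $0$ with positive probability. To see this, exclude all jumps above a small size. The compensated sum of the remaining jumps is uniformly small with positive probability, and the Brownian part has full support.

Assume that $\hat f=Qf$ and that $f$ is not constant. Fix $c$ with $\inf f<c<\sup f$ and let $D:=\{f<c\}$. After a translation, $f(0)>c$. Write $B(y,a)$ for the closed ball, and let $B:=B(0,a)$ with $a\geq1$.

\emph{Step 1.} We claim that there exists $r\in B$ such that
\begin{equation}\label{claim}
f(r+y-z)\leq c\qquad\text{for all } y\in D\cap B,\ z\in B .
\end{equation}
Suppose not. By compactness and continuity there are finitely many pairs $(y_i,z_i)\in(D\cap B)\times B$ and a number $\delta\in(0,1)$ such that
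\begin{enumerate}[(i)]
\item for each $r\in B(0,a+\delta)$ there is an $i$ with $f>c+\delta$ on $B(r+y_i-z_i,\delta)$;
\item $f<c$ on every $B(y_i,\delta)$;
\item $f>c+\delta$ on $B(0,\delta)$.
\end{enumerate}
Let $C$ be the event that the Hausdorff distance between $\{L_1-L_s:s\leq1\}$ and $B$ is less than $\delta/2$. Put $v_i(t):=((t-1)\wedge1)(y_i-z_i)$, and let $C_i$ be the event that
\[
|L_t-L_1-v_i(t)|<\delta/4\qquad\text{for } 1\leq t\leq4 .
\]
These events have positive probability, and each $C_i$ is independent of $\F_1$.

Take any $\tau\in\M_+$ and put $\tilde X_t:=L_t-L_{\sigma_t}$. On $C$ we have $|\tilde X_1|\leq a+\delta$. Let $i$ be the first index given by (i) for $r=\tilde X_1$. It is $\F_1$-measurable, so $C$ and the corresponding $C_i$ both occur with probability at least $p:=\Pro(C)\min_j\Pro(C_j)>0$. We now work on this event.

For $1\leq t\leq4$ the point $y_i-v_i(t)$ lies on the segment from $y_i$ to $z_i$, and hence in $B$. So it is within $\delta/2$ of $L_1-L_s$ for some $s\leq1$. Then $|L_t-L_s-y_i|<\delta$, and (ii) gives
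\begin{equation}\label{small}
\inf_{s\leq t}f(L_t-L_s)<c\qquad\text{for } 1\leq t\leq4 .
\end{equation}
On the other hand, $f(\tilde X_t)>c+\delta$ on a subinterval of $[1,4]$ of length $\kappa:=\delta/(4a)$. There are two cases. If no $\tau_n$ falls in $(1,3]$, then $|\tilde X_t-(\tilde X_1+y_i-z_i)|<\delta$ for $2\leq t\leq3$, and (i) applies. If $\tau_n\in(1,3]$, then for $\tau_n\leq t\leq\tau_n+\kappa$ we have $\tau_n\leq\sigma_t\leq t$. Thus $|\tilde X_t|\leq\delta/2+2a\kappa=\delta$, and (iii) applies.

Since always $f(\tilde X_t)\geq\inf_{s\leq t}f(L_t-L_s)$, Lemma \ref{lem:restart} and (\ref{small}) yield
\[
\E\big(f(L_T)\,|\,T<\tau\big)-Qf(0)\geq p\,\delta\kappa\beta\e^{-4\beta}.
\]
The right side does not depend on $\tau$. This contradicts $\hat f(0)=Qf(0)$ and proves (\ref{claim}).

\emph{Step 2.} The ball $r-B$ has radius $a$ and contains the origin. It therefore contains $B(-au_a/2,a/2)$ for some unit vector $u_a$. Let $a\to\infty$ along a sequence for which $u_a\to u$. Each $v$ with $u\cdot v<0$ eventually lies in these balls, so (\ref{claim}) gives $f(y+v)\leq c$ for all $y\in D$. Put $b:=\sup_{y\in D}u\cdot y$ and $H_c:=\{y:u\cdot y<b\}$. As $D$ is open,
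\[
\{f<c\}\subseteq H_c\subseteq\{f\leq c\}.
\]
Here $b$ is finite because $f(0)>c$.

Such a half-space $H_c$ thus exists for every $c\in(\inf f,\sup f)$. These half-spaces are nested, so they all have the same normal $u$. Suppose that $u\cdot y\leq u\cdot y'$ and $f(y')<c<f(y)$. Then $y'\in H_c$, hence $y\in H_c$ and $f(y)\leq c$, which is absurd. So $f$ is a non-decreasing function of $u\cdot y$.
\end{proof}

\section{Examples}

Two of the following problems are solved exactly, for L\'evy noises with jumps in both directions. The other two show what the basic inequality gives in several dimensions and without the Markov property. Since never stopping is allowed, $G$ and $G^+$ have the same value function.

\subsection{Ornstein-Uhlenbeck process with jumps}

Let $L$ be a real L\'evy process with finite mean $b:=\E L_1$. For $\gamma>0$ let
\[
X^x_t=\e^{-\gamma t}x+\int_0^t\e^{-\gamma(t-s)}\,dL_s ,
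\]
where the integral is defined pathwise by integration by parts. This is an order-preserving flow. In \cite[Section 3.1]{CST} the lack of a general way to find the optimal boundary for such processes is pointed out, and the Brownian case is solved.

The reward $G(x)=x-K$ equals $Uf$ with
\[
f(x)=\frac{(\beta+\gamma)x-b}{\beta}-K .
\]
This $f$ is admissible, since $|X^x_t|\leq|x|+2\sup_{s\leq t}|L_s|$. We compute $J^x$ by reversing $L$ at time $T$. By Theorem \ref{thm:mon}, the first entrance time into $[x^*,\infty)$ is optimal for $(x-K)^+$, where $x^*$ solves
\[
\E\inf_{0\leq t\leq T}\Big(\e^{-\gamma t}x+\int_0^t\e^{-\gamma s}\,dL_s\Big)=\frac{\beta K+b}{\beta+\gamma}.
\]
The root exists and is unique, because the difference quotients of the left side lie between $\E\e^{-\gamma T}$ and $1$. The equation contains no passage time of $X$, only the infimum of a process with independent increments. For $\gamma=0$ it reduces to the known formula $x^*=K+\E\sup_{t\leq T}L_t$.

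\subsection{Basket put in a L\'evy market}

Let $X^x=x+L$ in $\R^d$, with $\psi_i:=\log\E\e^{L^i_1}<\beta$ for all $i$. Write $p_i=\e^{x_i}$ and consider
\[
G(x)=K-\sum_{i=1}^dp_i,\qquad K>0 .
\]
This is also the investment problem with $d$ cost factors studied in \cite{CS}. We have $G=Uf$ with $f(x)=K-\sum_ic_ip_i$ and $c_i:=1-\psi_i/\beta$. Let $M^i$ and $I^i$ be the supremum and infimum of $L^i$ on $[0,T]$. The Wiener-Hopf factorization gives $c_i\,\E\e^{M^i}=1/\E\e^{I^i}$, so $f$ is admissible. By Theorem \ref{thm:levy},
\begin{equation}\label{inner}
\E\Big(\sup_{0\leq t\leq T}\sum_ic_ip_i\e^{L^i_t}\Big)\leq K\quad\Longrightarrow\quad x\in S,
\end{equation}
and, for every $u$ such that $\Ra_u=\{Z^u\}$ a.s.,
\begin{equation}\label{outer}
x\in S\quad\Longrightarrow\quad\sum_ic_ip_i\,\E\e^{Z^u_i}\leq K .
\end{equation}
Moving the supremum in (\ref{inner}) inside the sum shows that $S$ contains the set
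\[
S_0:=\Big\{x:\sum_ip_i/\E\e^{I^i}\leq K\Big\}.
\]
For geometric Brownian motions this inclusion is due to Olsen and Stensland \cite{OS}. Hu and {\O}ksendal \cite{HO} proposed that $S=S_0$, which turned out to hold only in degenerate cases, see \cite{CI11,NR}. We can now decide the question for every L\'evy market as above:
\[
S=S_0\quad\text{if and only if}\quad(M^1,\dots,M^d)\in\Ra\ \text{ a.s.}
\]
Indeed, if the condition holds, then $Z^u=(M^1,\dots,M^d)$ for $u=-(1,\dots,1)/\sqrt d$, and (\ref{outer}) gives $S\subseteq S_0$. If it fails, the expectation in (\ref{inner}) is strictly smaller than $\sum_ip_i/\E\e^{I^i}$ for all positive $p$. By homogeneity, $S$ then contains points outside $S_0$ on every ray.

The improvement can be large. Suppose that the coordinates of $L$ are independent copies of one process with $\psi_1\leq0$, and that $p_i=p/d$. The martingale $d^{-1}\sum_i\e^{L^i_t-\psi_1t}$ tends to $1$ as $d\to\infty$, locally uniformly in probability. The variables $d^{-1}\sum_i\e^{M^i}$ are uniformly integrable. So the expectation in (\ref{inner}) tends to $c_1p$. Letting $\tau\downarrow0$ in (\ref{index}) gives $\hat f\leq f$, so $c_1p\leq K$ is necessary for stopping. Thus (\ref{inner}) is asymptotically exact in high dimension, whereas $S_0$ misses the critical price by the factor $\E\e^{M^1}$.

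\subsection{Shiryaev's disorder problem}

An observed L\'evy process changes its characteristics at a time $\zeta$, where $\zeta=0$ with probability $\pi<1$ and $\zeta$ is otherwise exponential with rate $\lambda$. The task is to minimize the probability of a false alarm plus $c>0$ times the mean delay $(\tau-\zeta)^+$, see \cite{Sh}. Assume that the two laws are locally equivalent, and let $\Pro$ be the law without a change. The likelihood ratio has the form $\e^{\xi_t-\lambda t}$, where the observations and $\xi$ together form a L\'evy process. We take this process as the noise.

Put $\beta=\lambda$, $x=\pi/(1-\pi)$ and
\[
X^x_t=\e^{\xi_t}\Big(x+\lambda\int_0^t\e^{-\xi_s}\,ds\Big).
\]
This is an order-preserving flow on $[0,\infty)$. By the usual change of measure, a false alarm has probability $(1-\pi)\E\e^{-\lambda\tau}$, and the event $\{\zeta\leq t<\tau\}$ has probability $(1-\pi)\e^{-\lambda t}\E(X^x_t;t<\tau)$. So the risk of $\tau$ is
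\[
(1-\pi)\Big(1+\frac c\lambda\,\E\big(X^x_T-\lambda/c\,;\,T<\tau\big)\Big).
\]
It is classical that a threshold rule for $X$ is optimal. We show that for every such change of a L\'evy process the threshold is the root $x^*$ of
\begin{equation}\label{disorder}
\E\inf_{0\leq t\leq T}\Big(x\,\e^{\xi_t}+\lambda\int_0^t\e^{\xi_s}\,ds\Big)=\frac\lambda c .
\end{equation}
By time reversal the left side is $\E J^x$. It is concave, lies between $0$ and $x$, and has difference quotients at least $\E\inf_{t\leq T}\e^{\xi_t}>0$. So the root exists and is unique.

Apply Theorem \ref{thm:mon} to the bounded function $f(y)=(y\wedge x^*)-\lambda/c$. Since $J^x\leq x$, we have $\hat f(x)=\E J^x-\lambda/c$ for $x\leq x^*$. Hence the first entrance time $\tau^*$ into $[x^*,\infty)$ minimizes $\E(f(X^x_T);T<\tau)$. Finally, $X^x_t-\lambda/c\geq f(X^x_t)$, with equality for $t<\tau^*$. So $\tau^*$ also minimizes the risk.

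\subsection{Fractional Brownian motion}

Our last example is not Markovian. Let $L$ be a standard Brownian motion and, for $H>0$, let
\[
B^H_t:=\int_0^t(t-s)^{H-1/2}\,dL_s
\]
be the Riemann-Liouville process. Integration by parts defines it pathwise on the shift-invariant set of paths which are locally H\"older continuous of every order below $1/2$. In the problem of minimizing $\E\int_0^\tau\e^{-\beta t}(x+B^H_t)\,dt$, it is optimal to stop at once exactly when
\[
x\geq x^*:=-\inf_{\tau\in\M_+}\E(B^H_T\,|\,T<\tau).
\]
We show that
\begin{equation}\label{fbm}
\frac{\sqrt{2H}}{H+1/2}\;\bar x\leq x^*\leq\bar x,\qquad
\bar x:=\frac{\Gamma(H+1)}{\sqrt{\pi H}\,\beta^H}.
\end{equation}
The bounds coincide for $H=1/2$ and differ by less than six per cent for all $H\in[1/4,1]$.

Fix $t$ and put $\tilde L_v:=L_t-L_{t-v}$. For $r\leq t$,
\[
B^H_r\circ\theta_{t-r}=\int_0^rv^{H-1/2}\,d\tilde L_v .
\]
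As a function of $r$ this is a continuous Gaussian martingale with variance $r^{2H}/(2H)$. Thus varying the starting time has removed the memory. By the reflection principle, the infimum over $r\leq t$ has mean $-t^H/\sqrt{\pi H}$. Theorem \ref{thm:main} now gives the upper bound in (\ref{fbm}).

For the lower bound take $\tau=\inf\{t:L_t>\varepsilon\}$, and let $\varphi_v$ be the centred normal density with variance $v$. It\^o's formula applied to $\Pro(t<\tau\,|\,\F_s)$ gives
\[
1_{\{t<\tau\}}=\Pro(t<\tau)-2\int_0^{t\wedge\tau}\varphi_{t-s}(\varepsilon-L_s)\,dL_s .
\]
Multiply by $B^H_t$, use the It\^o isometry and integrate against $\beta\e^{-\beta t}dt$. This yields
\[
-\E(B^H_T\,|\,T<\tau)=2\int_0^\infty v^{H-1/2}\e^{-\beta v}\,\E\big(\varphi_v(\varepsilon-L_T)\,\big|\,T<\tau\big)\,dv .
\]
By Lemma \ref{lem:restart} and (\ref{near}), the conditional law of $\varepsilon-L_T$ tends, as $\varepsilon\to0$, to the law of $-I_T$, which is exponential with rate $\sqrt{2\beta}$. Since $\varphi_v\leq v^{-1/2}$, dominated convergence gives
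\[
x^*\geq\sqrt{2\beta}\int_0^\infty v^{H-1/2}\,{\rm erfc}\big(\sqrt{\beta v}\,\big)\,dv
=\frac{\sqrt2\,\Gamma(H+1)}{(H+1/2)\sqrt\pi\,\beta^H},
\]
which is the lower bound in (\ref{fbm}).

\end{document}
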